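\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\lexe}{\stackrel{\cdot}{\le}}
\newcommand{\Esp}{E_{\rm sp}}
\newcommand{\Esep}{E_{\rm sep}}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}

\begin{document}
\title{Exact Exponents of Analog Parameter Transmission\\
over the Gaussian Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real parameter is mapped to a signal, sent over the additive white Gaussian
noise channel, and estimated. We study the fastest possible exponential decay of
the $\alpha$--th moment of the estimation error, and obtain the following:
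(i) for unlimited bandwidth, the exact exponent for every $\alpha>0$, which was
previously known for $\alpha\ge 2$, (ii) for limited bandwidth, an explicit
converse for all $\alpha$ and all signal--to--noise ratios $\Gamma$, which is
attained in a region containing every pair with $\alpha\le 1/(1+\Gamma)$, and
(iii) for every $\alpha$, the band--limited exponent up to an additive constant
independent of $\Gamma$. Quantization followed by an ordinary channel code turns
out to be optimal in case (i), and strictly suboptimal both in the region of (ii)
and at high $\Gamma$. The modulator that attains the converse is a tree code with
many layers, which we analyze through fractional moments of a distance
enumerator. Outside the region of (ii), and in particular for the mean square
error, the exact band--limited exponent remains open.

\vspace{0.25cm}
\noindent
{\bf Index Terms:} parameter modulation, error exponent, distance enumerator,
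unequal error protection, optimal transport.
\end{abstract}

\section{Introduction}

In two papers from the mid--eighties \cite{Burnashev84,Burnashev85}, Burnashev
studied how accurately one real number can be conveyed over the white Gaussian
channel when both the modulator and the estimator are designed freely. The
question goes back to the theory of nonlinear modulation and its threshold effect
(see, e.g., \cite{Cohn70}, \cite[Chap.~8]{WJ65}, \cite{WZ69}, and \cite{ZZ69}).

Roughly speaking, a parameter $u\in[0,1]$ is represented by a signal of energy at
most $\calE$, the noise has unit variance per dimension, and the figure of merit
is $\bE|\hat U-u|^\alpha$. The classical scheme quantizes $u$ and transmits the
index by a good channel code. With unlimited bandwidth, orthogonal signals then
give a moment of the exponential order of $e^{-\calE F(\alpha)}$, where
\begin{equation}\label{F}
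F(\alpha)=\begin{cases}
\dfrac{\alpha}{2(1+\sqrt\alpha)^2} & 0<\alpha\le 1\\[3mm]
\dfrac{\alpha}{4(1+\alpha)} & \alpha\ge 1.
\end{cases}
\end{equation}
Burnashev's converse matches (\ref{F}) for $\alpha\ge2$. It leaves a gap for
$\alpha<2$, a range that includes the mean absolute error (see the account in
\cite{WM17}).

With limited bandwidth, that is, with $n$ dimensions and $\calE=n\Gamma$, the
exponent (per dimension) of the classical scheme is at most
\begin{equation}\label{sep}
\Esep(\alpha,\Gamma)=\max_R\min\{\alpha R,\Esp(R)\},
\end{equation}
where $\Esp$ is the sphere--packing exponent. In the other direction, a reduction
to channel coding \cite{Merhav14,WM17} shows that no system has an exponent above
\begin{equation}\label{old}
\min_R[\alpha R+\Esp(R)].
\end{equation}
Weinberger and Merhav \cite{WM17} derived two further converse bounds from the
unlimited--bandwidth results. To the best of our knowledge, the band--limited
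exponent has not been determined for any pair $(\alpha,\Gamma)$.

In this paper, we prove that (\ref{F}) is optimal for all $\alpha$, and we find
the band--limited exponent, at every $\Gamma$, for all $\alpha$ up to a critical
value. The answer is strictly larger than (\ref{sep}).

The idea behind the direct part is taken from Merhav's analysis of erasure
decoding \cite{Merhav08}. To evaluate a moment of order $\beta<1$ of a sum of
likelihoods, one groups the codewords by their distance from the channel output.
The number $N$ of codewords in a group satisfies $\bE N^\beta\approx\bE N$ when it
is typically zero, and $\bE N^\beta\approx(\bE N)^\beta$ when it is typically
large. Such sums appear here because the likelihood of a significant digit of $u$
is a sum over all values of the less significant digits. On a tree, the passage
from one regime to the other can take place at any depth, and keeping track of all
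depths gives the gain over (\ref{sep}). Enumerators were applied to two--layer
superposition codes in \cite{KM11}, and hierarchical ensembles were studied in
\cite{Merhav09}. Unequal protection of digits is also a known device, see
\cite{BNZ09}, and see \cite{BN10,TK12} for analog transmission at fixed $n$ and
growing $\Gamma$. The converse requires a different tool. We take the output of a
noisier channel and move it, by an optimal transport map, to a distribution that
is not too unlikely under the true channel.

The rest of the paper has three sections. Section 2 defines the problem and quotes
the inequalities we use. Section 3 states the results and comments on them.
Section 4 contains the proofs, first for unlimited bandwidth and then for limited
bandwidth. Elementary calculations are deferred to the Appendix.

\section{Notation and Preliminaries}

Random variables are written in capital letters, and their values in lower case.
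Logarithms are natural. The letter $Z$ stands for a standard Gaussian vector,
independent of everything else. We write $W_\tau(\cdot|x)$ both for the law of
$x+\sqrt\tau Z$ and for its density, and $W=W_1$. Entropy, differential entropy,
mutual information and conditional divergence are denoted by $H$, $h$, $I$ and
$D(V\|W|\pi)$. The relation $a_n\lexe b_n$ stands for $a_n\le b_ne^{o(n)}$.
Throughout, $\alpha>0$ is fixed and $a=\sqrt\alpha$.

A modulator is a measurable map $x:[0,1]\to\reals^n$ with $\|x(u)\|^2\le\calE$ for
all $u$. An estimator $\hat U$ is a function of $x(u)+Z$. Let
\[
\Delta_\alpha(n,\calE)=\inf_{x(\cdot),\hat U}\ \sup_{u\in[0,1]}\bE|\hat U-u|^\alpha .
\]
The value $n=\infty$ (signals in $\ell^2$) represents unlimited bandwidth. For
limited bandwidth, $\overline E(\alpha,\Gamma)$ and $\underline E(\alpha,\Gamma)$
denote the upper and lower limits of $-\frac1n\ln\Delta_\alpha(n,n\Gamma)$.
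Shannon's sphere--packing exponent \cite{Shannon59} can be written, for rates below
capacity, as
\begin{equation}\label{sp}
\Esp(R)=\min_{\sigma>0}\left\{\frac12\Big[\sigma^2e^{2R}
-2\sigma\sqrt{\Gamma(e^{2R}-1)}+\Gamma-1\Big]-\ln\sigma\right\}.
\end{equation}

We shall rely on four known facts.

\medskip\noindent
{\bf (F1)} {\it Data processing.} If an event has probability $p$ under one law and
$q$ under another, then the divergence of the first law from the second is at least
$p\ln(1/q)-\ln2$.

\medskip\noindent
{\bf (F2)} {\it Log--concavity} \cite{Prekopa73}. If $\mu$ is a Gaussian measure,
$A$ and $B$ are open sets, and $0<\theta<1$, then
$\mu((1-\theta)A+\theta B)\ge\mu(A)^{1-\theta}\mu(B)^\theta$.

\medskip\noindent
{\bf (F3)} {\it Reverse hypercontractivity} \cite{Borell82}. Let
$q:\reals^d\to[0,1]$, $0<\tau'<\tau$, and
$\tilde q(y)=\bE q(y+\sqrt{\tau-\tau'}Z)$. Then for every $x$,
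\[
\bE\ln\tilde q(x+\sqrt{\tau'}Z)\ge\frac{\tau}{\tau-\tau'}\ln\bE q(x+\sqrt\tau Z).
\]

\noindent
{\bf (F4)} {\it Caffarelli's contraction theorem} \cite{Caffarelli00,CP23}. Let $Y$
have finite variance and a positive density $f$ on $\reals^d$ such that
$\ln f(y)+\|y\|^2/(2\tau)$ is convex. Then there is a $\tau^{-1/2}$--Lipschitz map
$G$, the gradient of a convex function, such that $G(Y)$ is standard
Gaussian.\footnote{The theorem is often stated for smooth densities. The only
non--smooth densities we need are maxima of finitely many Gaussian functions. They
are covered by replacing the maximum by an $\ell^p$ norm, letting $p\to\infty$, and
applying the Arzel\`a--Ascoli theorem.} Moreover,
$f(y)=W(G(y)|0)\det\nabla G(y)$ almost everywhere \cite{McCann97}.

\section{Main Results}

Our first result settles the case of unlimited bandwidth.

\begin{theorem}
For every $\alpha>0$, with $F$ as in (\ref{F}),
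\[
\lim_{\calE\to\infty}-\frac1\calE\ln\Delta_\alpha(\infty,\calE)=F(\alpha).
\]
\end{theorem}

For limited bandwidth, define, for $s\ge1$,
\begin{equation}\label{RP}
R(s)=\int_1^s\frac{(z^2+1)\,dz}{z(z^2+2az+1)},\qquad
P(s)=s^2-1+2\ln s-2(1-\alpha)R(s).
\end{equation}
Both functions increase from $0$ to $\infty$ (see the Appendix). Let $s_\Gamma$ be
the solution of $P(s)=\Gamma$.

\begin{theorem}
For every $\alpha>0$ and $\Gamma>0$:
\begin{itemize}
\item[(a)] $\overline E(\alpha,\Gamma)\le\alpha R(s_\Gamma)$.
\item[(b)] If $s_\Gamma\le1/\sqrt\alpha$, then
$\underline E(\alpha,\Gamma)=\overline E(\alpha,\Gamma)=\alpha R(s_\Gamma)
>\Esep(\alpha,\Gamma)$.
\item[(c)] As $\Gamma\to\infty$, both $\underline E$ and $\overline E$ equal
$\frac\alpha2\ln\Gamma+O(1)$, whereas
$\Esep\le\frac\alpha2(\ln\Gamma-\ln\ln\Gamma)+O(1)$.
\end{itemize}
\end{theorem}

We add three comments.

The first concerns the condition in part (b). Since $R(s)\le\ln s$, we have
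$P(s)\ge s^2-1$, and so the condition holds whenever $\alpha\le1/(1+\Gamma)$. As
the proof shows, $\sqrt\alpha\,s_\Gamma$ is Gallager's parameter $\rho$ for the most
significant digit. The condition is thus the counterpart of being above the critical
rate in ordinary channel coding. When it fails, as it does for every $\alpha\ge1$,
we do not determine the exact exponent. For $\alpha>1$ and small $\Gamma$, part (a)
is not tight, because Theorem 1 gives the smaller bound $\Gamma F(\alpha)$.

The second comment concerns magnitudes. For $\alpha=1/4$ and $\Gamma=P(2)\approx3.68$,
the exponent is $0.118$, while (\ref{old}) gives $0.179$. The gain over (\ref{sep})
at this point is below $10^{-4}$, so that numerically it is the converse that closes
the gap. By part (c), however, the gain is unbounded in $\Gamma$. For the mean square
error at high $\Gamma$, part (a) reads
$\ln\Gamma-2\sqrt2\ln(1+\sqrt2)+o(1)\approx\ln\Gamma-2.49$, as compared with
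$\ln\Gamma-0.65$ from (\ref{old}).

The third comment is that all converse statements are proved for a uniformly
distributed parameter, and all direct statements for the worst parameter. Both
theorems therefore hold in the Bayesian formulation as well.

\section{Derivation of the Exponents}

\subsection{Background}

A {\it tree code} of depth $k$ is a finite set of distinct signals, labeled by
distinct strings $(m_k,\ldots,m_1)$, with $m_k$ the most significant digit. A
{\it cloud} of level $j$ consists of all codewords with given $m_k,\ldots,m_{j+1}$.
Its {\it children} are the clouds of level $j-1$ that it contains, and a cloud of
level $0$ is a single codeword. By {\it decoding digit $j$} we mean estimating $m_j$,
possibly with randomization, from the channel output and the true
$m_k,\ldots,m_{j+1}$. A tree code is called {\it $K$--protected} if each digit takes
at most $K$ values and, for every $j$, digit $j$ can be decoded over $W$ with maximal
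error probability at most $K^{-\alpha j}$. Subcodes inherit this property.

\begin{lemma}\label{reduction}
(a) Suppose a tree code of energy at most $\calE$ uses all strings with
$1\le m_j\le M_j$, and digit $j$ can be decoded with average error probability
$\epsilon_j$. Let $L_j=M_1\cdots M_j$. Then
\[
\Delta_\alpha(n,\calE)\le(4/L_k)^\alpha\Big(1+2\sum_{j=1}^k\epsilon_jL_j^\alpha\Big).
\]
(b) Suppose a system has $\bE|\hat U-U|^\alpha\le\Delta$ for $U$ uniform on $[0,1]$.
If $K$ is an integer with $K^\alpha>2$ and $4\cdot8^\alpha(2K)^{\alpha(k+1)}\Delta\le1$,
then its signal set contains a $K$--protected code of depth $k$ with at least $K^k/2$
codewords.
\end{lemma}

\begin{proof}
(a) Keep the $M'=\lceil L_k/2\rceil$ codewords $x$ with the smallest values of
$\sum_j\epsilon_j(x)L_j^\alpha$, where $\epsilon_j(x)$ is the conditional error
probability. Each of these values is at most twice the average. Assign the retained
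codewords, in lexicographic order, to $M'$ equal subintervals of $[0,1]$. Decode the
digits successively, and let $M'\hat U$ be the number of retained codewords that
precede the decoded one. If $j$ is the highest wrong digit, then
$|\hat U-u|\le(L_j+1)/M'\le4L_j/L_k$. If there is none, $|\hat U-u|\le2/L_k$.

(b) Consider the points $u_0+\frac12\sum_jm_j(2K)^{j-1-k}$, with $0\le m_j<K$.
Averaging over $u_0\in[0,\frac12]$, we find a $u_0$ for which their mean risk is at
most $2\Delta$. Keep the points whose risk is at most $4\Delta$, which are at least
half of them. Two points whose highest differing digit is $j$ are at least
$\frac14(2K)^{j-1-k}$ apart. Decode digit $j$ from the point of the cloud that is
nearest to $\hat U$. By Markov's inequality, the error probability is at most
$4\Delta\cdot8^\alpha(2K)^{\alpha(k+1-j)}\le K^{-\alpha j}$. As this is below $1/2$,
the signals are distinct.
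\end{proof}

The next lemma is common to both converse parts. For $s\ge1$, let
$\tau(s)=(1+as)(1+a/s)$, which increases from $(1+a)^2$ to infinity. Define a
continuous function $B$ by $B(\tau)=0$ for $1\le\tau\le(1+a)^2$, and
\begin{equation}\label{B}
B(\tau(s))=\frac a2\Big(s-\frac1s\Big)-\ln s+\frac{1-\alpha}2\ln\frac{(s+a)^2}{\tau(s)}.
\end{equation}

\begin{lemma}\label{transport}
Let $\tau>1$, and let $X$ have law $\pi$ on a finite subset of $\reals^d$. Let $Y$
have a positive density $f$ such that $\ln f(y)+\|y\|^2/(2\tau)$ is convex and
$\bE[Y-X|Y]=-\tau\nabla\ln f(Y)$. Put
\[
\kappa=\frac1dD(P_{Y|X}\|W_\tau|\pi),\qquad
\zeta=\frac12-\frac{\bE\|Y-X\|^2}{2d\tau}.
\]
Then there is a $2$--Lipschitz map $\phi$ for which the channel $V$ from $X$ to
$\phi(Y)$ satisfies
\begin{equation}\label{key}
D(V\|W|\pi)-\alpha I(X;Y)\le d\,[(1-\alpha)\kappa-(\tau+\alpha-1)\zeta+B(\tau)].
\end{equation}
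\end{lemma}

\begin{proof}
The gradient of $\ln f(y)+\|y\|^2/(2\tau)$ is $\bE[X|Y=y]/\tau$, which is bounded,
so $f$ has Gaussian tails. Integration by parts gives, for every Lipschitz vector
field $v$,
\begin{equation}\label{stein}
\bE\langle Y-X,v(Y)\rangle=\tau\,\bE\,{\rm div}\,v(Y).
\end{equation}
Take $G$ from (F4). Let $\gamma\in(0,\tau^{-1/2}]$ be an eigenvalue of $\nabla G(Y)$,
selected uniformly among the $d$ eigenvalues. As in transport proofs of entropy
inequalities (e.g., \cite{Rioul17}), we express all quantities through $\gamma$. By
the definitions of $\kappa$ and $\zeta$, and by (F4),
\[
\frac{h(Y|X)}d=\frac12\ln(2\pi e\tau)-\kappa-\zeta,\qquad
\frac{h(Y)}d=\frac12\ln(2\pi e)-\bE\ln\gamma .
\]
Set $\lambda=\min\{a,\sqrt\tau-1\}$ and $\phi(y)=y-\lambda G(y)$. Since
$\lambda\tau^{-1/2}<1$, this is a $2$--Lipschitz bijection with a Lipschitz inverse.
Hence $h(\phi(Y)|X)=h(Y|X)+d\,\bE\ln(1-\lambda\gamma)$. By (\ref{stein}),
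\[
\frac1d\bE\|\phi(Y)-X\|^2=\tau(1-2\zeta)-2\lambda\tau\bE\gamma+\lambda^2 .
\]
Now $D(V\|W|\pi)=\frac12\bE\|\phi(Y)-X\|^2+\frac d2\ln2\pi-h(\phi(Y)|X)$. The left
side of (\ref{key}), divided by $d$, therefore equals
\begin{equation}\label{exact}
(1-\alpha)\kappa-(\tau+\alpha-1)\zeta+\frac{\tau+\lambda^2-1}2
-\frac{1-\alpha}2\ln\tau-\bE Q(\gamma),
\end{equation}
where $Q(\gamma)=\lambda\tau\gamma+\ln(1-\lambda\gamma)-\alpha\ln\gamma$. Write
$\gamma=1/(z+\lambda)$. The bound $\gamma\le\tau^{-1/2}$ implies $z\ge1$, and
\[
Q'(\gamma)=\lambda[\tau-(1+\lambda z)(1+\lambda/z)]-(\alpha-\lambda^2)/\gamma .
\]
If $\tau\le(1+a)^2$, then $\tau=(1+\lambda)^2$ and $Q'\le0$, so the minimum of $Q$
over $z\ge1$ is at $z=1$. If $\tau=\tau(s)$, then $\lambda=a$ and
$Q'=a[\tau(s)-\tau(z)]$, so the minimum is at $z=s$. In either case, substituting
the minimum turns the last three terms of (\ref{exact}) into $B(\tau)$.
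\end{proof}

\subsection{Unlimited bandwidth}

The direct part of Theorem 1 is classical. With $e^{\calE r}$ orthogonal signals, the
error exponent per unit energy is $E(r)=\frac14-r$ for $r\le\frac18$, and
$E(r)=(\sqrt{1/2}-\sqrt r)^2$ for $\frac18\le r\le\frac12$ \cite{Gallager68}. Uniform
quantization then attains $\max_r\min\{\alpha r,E(r)\}=F(\alpha)$.

For the converse, we first show that a protected code withstands noise of standard
deviation almost $1+a$, whatever its energy and dimension. We work in the span of the
codewords, since the remaining noise components only randomize the decoder.

\begin{lemma}\label{robust}
Fix $k$ and $0<\tau'<(1+a)^2$. If $X$ is uniform on a $K$--protected code of depth $k$
and $K$ is large enough, then $H(X|X+\sqrt{\tau'}Z)$ is bounded by a constant that
depends only on $k$, $\tau'$ and $\alpha$.
\end{lemma}

\begin{proof}
Choose $\tau$ with $\max\{1,\tau'\}<\tau<(1+a)^2$, and let
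$\alpha'=(\sqrt\tau-1)^2<\alpha$. Take a cloud of level $j$, let $X_0$ have an
arbitrary law $\pi$ on it, and let $Y=X_0+\sqrt\tau Z$. This pair satisfies the
hypotheses of Lemma \ref{transport} with $\kappa=\zeta=0$. Applying that lemma with
$\alpha'$ in place of $\alpha$, we obtain
\[
D(V\|W|\pi)\le\alpha'I(X_0;Y)\le\alpha'j\ln K .
\]
Feed $\phi(Y)$ to the decoder of digit $j$. By (F1), it errs with probability at most
$(\alpha'j\ln K+\ln2)/(\alpha j\ln K)$, which is at most $1-2\epsilon$ for a fixed
$\epsilon>0$ and all large $K$. Since $\pi$ was arbitrary, the minimax theorem yields a
randomized decoder $q(m|y)$ for the channel $W_\tau$ that is correct with probability
at least $\epsilon$ for every codeword of the cloud.

Following \cite{LHV20}, we smooth this decoder. The functions $\tilde q(m|y)$ of (F3)
form a conditional distribution, so that
\[
H(m_j|X+\sqrt{\tau'}Z,m_{j+1},\ldots,m_k)\le-\bE\ln\tilde q(m_j|X+\sqrt{\tau'}Z)
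\le\frac\tau{\tau-\tau'}\ln\frac1\epsilon .
\]
It remains to sum over $j$.
\end{proof}

Suppose now that a risk of $e^{-\alpha r\calE}$, $r>0$, is attained along a sequence
$\calE\to\infty$. Fix $k$. Lemma \ref{reduction}(b) provides protected codes of size
$M\ge K^k/2$, with $\ln K=r\calE/(k+1)-O(1)$. By Lemma \ref{robust},
\[
\ln M\le I(X;X+\sqrt{\tau'}Z)+O(1)\le\frac\calE{2\tau'}+O(1).
\]
Letting $\calE\to\infty$, and then $k\to\infty$ and $\tau'\to(1+a)^2$, gives
$r\le1/[2(1+a)^2]$. This proves Theorem 1 for $\alpha\le1$.

For $\alpha>1$, Lemma \ref{robust} applies with $\tau'=4$. Let $X$ and $X'$ be
independent uniform codewords, let $Y=\frac12(X+X')+Z$, and let $V(y|x)$ be the density
of $Y$ given $X=x$. By Bayes' rule,
\begin{equation}\label{pair}
\ln\frac{V(Y|X)}{W(Y|X)}=\frac{\|X-X'\|^2}8-\ln M
+\frac{\langle Z,X'-X\rangle}2+\ln\frac1{\Pr(X'|X,Y)} .
\end{equation}
The third term has zero mean and variance at most $\calE$. The fourth is non--negative,
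with mean $H(X'|X'+2Z)=O(1)$. For any fixed $\epsilon>0$, their sum is thus below
$\epsilon\calE/4$ with probability tending to one.

Consider the event that $\|X-X'\|^2\le2(1+\epsilon)\calE$ and the leading digits of $X$
and $X'$ differ. Since $\bE\|X-X'\|^2\le2\calE$, its probability is at least
$\epsilon/(1+\epsilon)-2/K$. Both this event and $Y$ are symmetric in $(X,X')$. Hence,
given the event, the decoder of digit $k$, applied to $Y$, misses the leading digit of
$X$ with probability at least $1/2$. Changing the measure by (\ref{pair}), we get
\[
K^{-\alpha k}\ge c\,M\,e^{-(1+2\epsilon)\calE/4}
\]
for some $c=c(\epsilon)>0$ and all large $\calE$. Passing to the limit in $\calE$, $k$
and $\epsilon$ gives $(1+\alpha)r\le1/4$, which completes the proof of Theorem 1.

\subsection{Limited bandwidth: the direct part}

Define the following functions of $s\ge1$:
\[
g=e^{2R(s)},\qquad\sigma=se^{-R(s)},\qquad b=(s+a)e^{-R(s)},\qquad A=\sigma g-1/\sigma .
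\]
It is verified in the Appendix that $b$ increases strictly from $1+a$, and that
\begin{equation}\label{ident}
A=\int_1^sb\,dg,\quad P=\int_1^sb^2dg,\quad\sigma g(b-\sigma)=as,\quad
\frac{\sigma^2g-2\sigma A+P-1}2-\ln\sigma=\alpha R .
\end{equation}

Assume $as_\Gamma\le1$. Fix $s\in(1,s_\Gamma)$ and a uniform grid
$1=s_0<s_1<\cdots<s_k=s$. Put $g_i=g(s_i)$, $b_i=b(s_i)$, and
\[
r_i=\tfrac12\ln(g_i/g_{i-1}),\qquad p_i=b_i^2(g_i-g_{i-1}),\qquad M_i=\lceil e^{nr_i}\rceil .
\]
Let $R_j$, $P_j$ and $A_j$ be the sums over $i\le j$ of $r_i$, $p_i$ and
$b_i(g_i-g_{i-1})$, respectively. For each string $(m_k,\ldots,m_i)$, draw a unit
vector $\xi_i$ uniformly in the orthogonal complement of the vectors drawn for its
proper prefixes, independently given those vectors. The codeword is
$x=\sum_i\sqrt{np_i}\,\xi_i$, and its energy is $nP_k$.

Fix a level $j$. Let $\sigma_j>0$ solve $\sigma_jg_j-1/\sigma_j=A_j$, and define
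\[
e_j=\frac{\sigma_j^2g_j-2\sigma_jA_j+P_j-1}2-\ln\sigma_j,\qquad
\rho_i=\sigma_j(b_ig_i-A_i)-1\quad(1\le i\le j),
\]
with $\rho_0=0$. Then
\begin{equation}\label{rho}
\rho_1=\sigma_jb_1-1,\qquad\rho_{i+1}-\rho_i=\sigma_jg_i(b_{i+1}-b_i),\qquad
\rho_j=\sigma_jg_j(b_j-\sigma_j).
\end{equation}
Since $A_j\ge g_j-1$, we have $\sigma_j\ge1$, and so $0<\rho_1<\cdots<\rho_j$. The
numbers $A_j$ and $P_j$ are Riemann sums of the integrals in (\ref{ident}). Given
$\delta>0$, we can therefore fix $k$ so large that, for every $j$,
\begin{equation}\label{grid}
P_k\le\Gamma,\qquad\rho_j\le1,\qquad e_j\ge\alpha R_j-\delta .
\end{equation}
We will show that the ensemble average of $\epsilon_j$ satisfies
$\bar\epsilon_j\lexe e^{-ne_j}$.

Condition on the vectors of the true digits above $j$, and project them out of the
output $y$ and of the codewords of the true cloud. This reduces the dimension by $k-j$,
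which does not affect exponents. For each codeword $x$ of the cloud, put
\[
c_i=\langle y,\xi_i\rangle/\sqrt n,\qquad v_j=\|y\|^2/n,\qquad v_{i-1}=v_i-c_i^2,\qquad
\iota_i=\tfrac12\ln(v_i/v_{i-1}).
\]
Thus $nv_{i-1}$ is the squared distance from $y$ to the span of $\xi_j,\ldots,\xi_i$.
We first bound the likelihood of $x$ in terms of these distances. Consider
\[
\Lambda=\frac12\Big[v_j-2\sum_{i\le j}c_i\sqrt{p_i}+P_j-1-\ln v_0\Big]
+\sum_{i\le j}\rho_i(\iota_i-r_i).
\]
This is a convex function of $(c_1,\ldots,c_j,v_j)$ on $\{v_0>0\}$. Indeed, $v_0$ is
concave, $c^2/v$ is jointly convex, and
\[
\sum_i\rho_i\iota_i=-\frac12\sum_{h=1}^j(\rho_h-\rho_{h-1})
\ln\Big(1-\sum_{i\ge h}c_i^2/v_j\Big).
\]
Near the point where $v_i=\sigma_j^2g_i$ and $c_i>0$ for all $i$, we may use
$v_0,\ldots,v_j$ as coordinates. There, the three identities in (\ref{rho}) say that
$\partial\Lambda/\partial v_i=0$ for $i=0$, for $0<i<j$, and for $i=j$, respectively.
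The value of $\Lambda$ at this point is $e_j$, so $\Lambda\ge e_j$ everywhere. As
$\|y-x\|^2/n=v_j-2\sum_ic_i\sqrt{p_i}+P_j$, this means that
\begin{equation}\label{lik}
W(y|x)\lexe(2\pi ev_j)^{-n/2}e^{-ne_j}
\exp\Big\{n\sum_{i\le j}[(1+\rho_i)\iota_i-\rho_ir_i]\Big\}.
\end{equation}

Call $x$ {\it admissible} for $y$ if $v_0\ge\epsilon$ and $v_j\le1/\epsilon$. For the
transmitted codeword, $nv_0$ is chi--square with $n-k$ degrees of freedom, and
$\|y\|\le\sqrt{n\Gamma}+\|Z\|$. We can thus fix $\epsilon>0$ so that this codeword is
inadmissible with probability $\lexe e^{-ne_j}$. Let $S_m(y)$ be the sum of $W(y|x)$
over the admissible codewords of child $m$, and decode by maximizing $S_m(y)$. The
children are independent and identically distributed, and $\rho_j\le1$. Gallager's
argument \cite{Gallager68}, with $\beta=1/(1+\rho_j)$, gives
\begin{equation}\label{gal}
\bar\epsilon_j\lexe e^{-ne_j}+e^{-nR_j}\int\big[M_j\,\bE S_1^\beta(y)\big]^{1/\beta}dy .
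\end{equation}

We have arrived at a fractional moment of a sum of likelihoods, and we treat it in the
manner of \cite{Merhav08}. For $l=(l_1,\ldots,l_j)$, let the enumerator $N_y(l)$ count
the admissible codewords of child $1$ with $\lfloor n\iota_i\rfloor=l_i$ for all $i$.
Only polynomially many profiles $l$ occur, since $0\le l_i\le n\ln(1/\epsilon)$. Given
the vectors above level $i$, the variable $e^{-\iota_i}$ is the sine of the angle between
a fixed vector and a uniform direction in dimension $n-k+i$. It is at most $z$ with
probability at most $z^{n-k+i-1}$. So the conditional probability of
$\lfloor n\iota_i\rfloor=l_i$ is $O(e^{-l_i})$.

Now cut the tree at a level $h\in\{1,\ldots,j\}$, and write $N_y(l)$ as a sum over the
strings $(m_{j-1},\ldots,m_h)$. Above the cut we use the bound suited to rare events,
namely, subadditivity of $t\mapsto t^\beta$. Below it we use the bound suited to large
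counts, namely, Jensen's inequality given the vectors $\xi_j,\ldots,\xi_h$. The result is
\begin{equation}\label{moments}
\bE N_y^\beta(l)\lexe\min_{1\le h\le j}\exp\Big\{-nr_j+\sum_{i=h}^j(nr_i-l_i)
+\beta\sum_{i<h}(nr_i-l_i)\Big\}.
\end{equation}
The minimum is at most the geometric mean with weights $(\rho_h-\rho_{h-1})/\rho_j$.
Since $\beta+(1-\beta)\rho_i/\rho_j=\beta(1+\rho_i)$, we get
\[
\bE N_y^\beta(l)\lexe\exp\Big\{-nr_j+\beta\sum_{i\le j}(1+\rho_i)(nr_i-l_i)\Big\}.
\]
When this is multiplied by the $\beta$--th power of (\ref{lik}), the dependence on $l$
cancels. Summing over $l$, we obtain, uniformly in $y$,
\[
\big[M_j\bE S_1^\beta(y)\big]^{1/\beta}\lexe(2\pi ev_j)^{-n/2}e^{n(R_j-e_j)} .
\]
The integral of $(2\pi ev_j)^{-n/2}$ over $\{\epsilon\le v_j\le1/\epsilon\}$ is
$e^{o(n)}$, and so (\ref{gal}) gives $\bar\epsilon_j\lex e^{-ne_j}$, as claimed.

By (\ref{grid}), some code in the ensemble has
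$\sum_j\epsilon_jL_j^\alpha\lexe e^{n\delta}$. Lemma \ref{reduction}(a) now gives
$\underline E\ge\alpha R(s)-\delta$. Letting $\delta\to0$ and $s\to s_\Gamma$, we
conclude that $\underline E(\alpha,\Gamma)\ge\alpha R(s_\Gamma)$.

\subsection{Limited bandwidth: the converse part}

For noise variances $\tau>(1+a)^2$, a protected code need no longer be decodable. We
will control, by a differential inequality in $\tau$, how fast its probability of
correct decoding can fall.

Let $S\subset\reals^n$ be finite, and let $\pi$ be a prior on $S$. Define
\[
\kappa_{S,\pi}(\tau)=-\frac1n\ln\int\max_{x\in S}\pi_xW_\tau(y|x)\,dy,\qquad
\kappa_S(\tau)=\max_\pi\kappa_{S,\pi}(\tau).
\]
Let $\Omega_x$ be the open set on which $x$ is the unique maximizer. Ties have measure
zero. The {\it conditioned pair} $(X,Y)$ consists of the input and the output of
$W_\tau$ under $\pi$, conditioned on $Y\in\Omega_X$. The density of $Y$ is proportional
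to $\max_x\pi_xW_\tau(y|x)$, so this pair satisfies the hypotheses of Lemma
\ref{transport}. Differentiation under the integral shows that its parameter $\zeta$
equals $\tau\kappa_{S,\pi}'(\tau)$. For a maximizing $\pi$, we denote this parameter by
$\zeta_S(\tau)$.

Call a family of sets $\{\Omega_x\}$ {\it monotone} if $\langle y-y',x-x'\rangle>0$
whenever $y\in\Omega_x$, $y'\in\Omega_{x'}$ and $x\ne x'$. The above decision regions
form a monotone family. The members of a monotone family are disjoint, and monotonicity
is preserved by taking subsets and positive Minkowski combinations.

\begin{lemma}\label{minimax}
For a maximizing $\pi$, $W_\tau(\Omega_x|x)=e^{-n\kappa_S(\tau)}$ for all $x\in S$. The
function $\kappa_S(\tau)$ is non--decreasing in $S$ and in $\tau$, and for $\tau'<\tau$,
\begin{equation}\label{slope}
\kappa_S(\tau)-\kappa_S(\tau')\le2\big(\sqrt{\tau/\tau'}-1\big)\zeta_S(\tau).
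\end{equation}
\end{lemma}

\begin{proof}
The integral defining $\kappa_{S,\pi}$ is convex in $\pi$, with partial derivatives
$W_\tau(\Omega_x|x)$. At its minimum, these derivatives equal $e^{-n\kappa_S}$ on the
support of $\pi$, and are no smaller elsewhere. Since they vanish where $\pi_x=0$, the
support is all of $S$. It follows that $e^{-n\kappa_S}$ is the largest probability of
correct decoding that one decoder can guarantee to all codewords. This gives the
monotonicity in $S$, and also in $\tau$, as a decoder may add noise.

Put $t=\tau^{-1/2}$, so that $W_\tau(\Omega|x)=\Pr\{Z\in t(\Omega-x)\}$. Let
$\{\Omega_x^0\}$ and $\{\Omega_x^1\}$ be optimal at $t_0$ and $t_1$. At
$t=(1-\theta)t_0+\theta t_1$, use the monotone family
$[(1-\theta)t_0\Omega_x^0+\theta t_1\Omega_x^1]/t$. By (F2), $\kappa_S$ is convex in $t$.
It is touched from below, at the given point, by $\kappa_{S,\pi}$, whose derivative in
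$t$ is $-2\zeta_S/t$. This derivative is hence a subgradient of $\kappa_S$, which is
(\ref{slope}).
\end{proof}

The following lemma is the main step. Let
\[
\Psi(\tau,\kappa)=\frac{(1-\alpha)\kappa+B(\tau)}{\tau+\alpha-1}.
\]

\begin{lemma}\label{growth}
Let $\calC$ be $K$--protected codes of fixed depth $k$ and energy at most $n\Gamma$, where
$n\to\infty$ and $\frac1n\ln K$ has a finite positive limit. For fixed $1\le\tau'<\tau$,
\[
\kappa_\calC(\tau)-\kappa_\calC(\tau')\le
2\big(\sqrt{\tau/\tau'}-1\big)\Psi(\tau,\kappa_\calC(\tau))+o(1).
\]
\end{lemma}

\begin{proof}
Starting from $\calC$, move repeatedly to a child whose value of $\kappa(\tau)$ is smaller
than the current one by at most $n^{-1/2}$, for as long as such a child exists. Let $S$ be
the final cloud and $j$ its level. Then $\kappa_S(\tau)=\kappa_\calC(\tau)-o(1)$ and
$\kappa_S(\tau')\le\kappa_\calC(\tau')$. By (\ref{slope}), it suffices to show that
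$\zeta_S(\tau)\le\Psi(\tau,\kappa_S(\tau))+o(1)$.

Let $(X,Y)$ be the conditioned pair of a maximizing prior $\pi$ on $S$. By Lemma
\ref{minimax}, $X$ has law $\pi$, and the parameter $\kappa$ of Lemma \ref{transport} is
$\kappa_S(\tau)$. Take $\phi$ and $V$ from that lemma. Since $I(X;Y)\le j\ln K$, the claim
will follow from (\ref{key}) once we prove that
\begin{equation}\label{cost}
D(V\|W|\pi)\ge\alpha j\ln K-o(n).
\end{equation}
This is trivial for $j=0$. Let $j\ge1$, so that every child of $S$ has exponent below
$\kappa-n^{-1/2}$.

Let $m(x)$ be digit $j$ of $x$, and let $q_m(y)=\sum_{x\in S:\,m(x)=m}\pi_xW(y|x)$. We use
an erasure decoder in the spirit of \cite{Forney68}, with regions
\[
\calR_m=\big\{y:\ q_m(y)>e^{n^{7/8}}q_{m'}(y)\ \text{for all }m'\ne m\big\}.
\]
The integral of $\sum_mq_m-\max_mq_m$ is the Bayes error probability of digit $j$, which
is at most $K^{-\alpha j}$. Outside all the regions, the largest $q_m$ is at most
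$e^{n^{7/8}}$ times the second largest. Thus, under $\pi$ and $W$, the output falls
outside $\calR_{m(X)}$ with probability at most $(1+e^{n^{7/8}})K^{-\alpha j}$. By (F1),
(\ref{cost}) follows if
\begin{equation}\label{fail}
\Pr\{\phi(Y)\in\calR_{m(X)}\}\to0 .
\end{equation}

To prove (\ref{fail}), choose a constant $c$ such that
$\Pr\{\sqrt\tau\|Z\|\ge c\sqrt n\}\le e^{-n}/|\calC|$, and recall that
$e^{-n\kappa}\ge1/|\calC|$. For $x\in S$, let
\[
T_x=\{y\in\Omega_x:\ \|y-x\|<c\sqrt n,\ \phi(y)\in\calR_{m(x)}\}.
\]
Let $T'_x$ be the optimal region of $x$ within its own child, as given by Lemma
\ref{minimax}, intersected with the same ball. Then
\[
W_\tau(T_x|x)\le e^{-n\kappa},\qquad W_\tau(T_x'|x)\ge\tfrac12e^{-n\kappa+\sqrt n}.
\]
Put $\theta=n^{-1/4}$ and $T_x''=(1-\theta)T_x+\theta T_x'$.

We claim that the sets $T''_x$ are disjoint for large $n$. Within one child, they form a
monotone family. To compare different children, note that every point of $T''_x$ lies
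within $2c\theta\sqrt n$ of $T_x$. The gradient of $\ln(q_m/q_{m'})$ is a difference of two
averages of codewords, so its norm is at most $2\sqrt{n\Gamma}$. As $\phi$ is
$2$--Lipschitz, such a displacement of $y$ changes $\ln(q_m/q_{m'})$ at $\phi(y)$ by
$O(n^{3/4})$, which is less than $n^{7/8}$. Thus $m(x)$ is the unique maximizer of
$q_m(\phi(y))$ throughout $T_x''$, and the claim follows.

The sets $T''_x$ therefore define a decoder for $S$, which cannot outperform the Bayes
decoder. Using (F2),
\[
e^{-n\kappa}\ge\sum_x\pi_xW_\tau(T_x|x)^{1-\theta}W_\tau(T'_x|x)^\theta
\ge\tfrac12e^{n^{1/4}}\sum_x\pi_xW_\tau(T_x|x).
\]
The last sum equals $e^{-n\kappa}\Pr\{Y\in T_X\}$. So the probability in (\ref{fail}) is
at most $2e^{-n^{1/4}}+e^{-n}$.
\end{proof}

We can now prove Theorem 2(a). Suppose that a risk of $e^{-n\alpha r}$, $r>0$, is attained
along a sequence of $n$. Fix $k$, and take from Lemma \ref{reduction}(b) protected codes
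whose sizes $M$ satisfy $\frac1n\ln M\to kr/(k+1)$. Let $s=s_\Gamma$ and $\tau_0=\tau(s)$.

First, we pass to a subcode for which the uniform prior is nearly maximizing at $\tau_0$.
Minimize
\[
\int\max_xw_xW_{\tau_0}(y|x)\,dy-\frac1M\sum_x\ln w_x
\]
over positive weights. The minimum exists, because the integral is at least $\max_xw_x$.
At the minimum, the corresponding regions satisfy $w_xW_{\tau_0}(\Omega_x|x)=1/M$. Hence
the integral equals $1$, and $1/M\le w_x\le1$. For some $w$, the subcode
$\calC=\{x:\ w/e<w_x\le w\}$ has at least $M/(1+\ln M)$ words. Let $\hat\kappa$ denote
$\kappa_{\calC,\pi}$ for the uniform $\pi$. Then $e^{-n\kappa_\calC(\tau_0)}\ge1/(Mw)$ and
$e^{-n\hat\kappa(\tau_0)}\le e/(|\calC|w)$, so that
\begin{equation}\label{unif}
\hat\kappa(\tau_0)\ge\kappa_\calC(\tau_0)-o(1).
\end{equation}

Next, we integrate Lemma \ref{growth}. By (\ref{slope}) and $\zeta\le1/2$, the functions
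$\kappa_\calC$ are uniformly Lipschitz on $[1,\infty)$. Along a subsequence, they converge
to a Lipschitz function $\bar\kappa$. Successive decoding over $W$ has maximal error
probability at most $kK^{-\alpha}$, so $\bar\kappa(1)=0$. Lemma \ref{growth} gives
\[
\tau\bar\kappa'(\tau)\le\Psi(\tau,\bar\kappa(\tau))\quad\text{for almost every }\tau .
\]
Let $\kappa_*$ solve the corresponding linear equation with $\kappa_*(1)=0$. Then
$\frac{\tau}{\tau+\alpha-1}(\bar\kappa-\kappa_*)$ is non--increasing, and therefore
$\delta=\kappa_*(\tau_0)-\bar\kappa(\tau_0)\ge0$. The Appendix solves the equation and
shows that, with $\zeta_*=\Psi(\tau_0,\kappa_*(\tau_0))$,
\begin{equation}\label{star}
1+2\zeta_*+\frac{P(s)}{\tau_0}=\frac{(s+a)^2}{\tau_0},\qquad
\kappa_*(\tau_0)+\zeta_*+\frac12\ln\frac{(s+a)^2}{\tau_0}=R(s).
\end{equation}

Finally, we bring in the energy constraint. For the conditioned pair of the uniform prior
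at any $\tau$, we have $\zeta=\tau\hat\kappa'(\tau)$ and
\[
\frac{h(Y)}n=\frac{\ln|\calC|}n-\hat\kappa(\tau)-\zeta+\frac12\ln(2\pi e\tau).
\]
Equation (\ref{stein}) with $v(y)=y$ gives
$\bE\|Y\|^2=\bE\|X\|^2+n\tau(1+2\zeta)$. Since the Gaussian law maximizes entropy,
\begin{equation}\label{rate}
\frac{\ln|\calC|}n\le\hat\kappa(\tau)+\zeta+\frac12\ln\Big(1+2\zeta+\frac\Gamma\tau\Big).
\end{equation}
Fix $\tau_1>\tau_0$. By the mean value theorem in $\ln\tau$, the inequality
$\hat\kappa\le\kappa_\calC$, (\ref{unif}) and Lemma \ref{growth}, there is a
$\tau\in(\tau_0,\tau_1)$ at which
\[
\zeta=\frac{\hat\kappa(\tau_1)-\hat\kappa(\tau_0)}{\ln(\tau_1/\tau_0)}\le
\frac{2(\sqrt{\tau_1/\tau_0}-1)}{\ln(\tau_1/\tau_0)}\Psi(\tau_1,\bar\kappa(\tau_1))+o(1),
\qquad\hat\kappa(\tau)\le\bar\kappa(\tau_1)+o(1).
\]
Substitute these bounds into (\ref{rate}), let $n\to\infty$, and then let $\tau_1\to\tau_0$.
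The bound on $\zeta$ tends to $\zeta_*+(\alpha-1)\delta/(\tau_0+\alpha-1)$. By (\ref{star})
and the concavity of the logarithm,
\begin{align*}
\frac{kr}{k+1}&\le R(s)-\delta+\frac{(\alpha-1)\delta}{\tau_0+\alpha-1}
\Big[1+\frac{\tau_0}{(s+a)^2}\Big]\\
&=R(s)-\frac{\delta\tau_0}{\tau_0+\alpha-1}\Big[1-\frac{\alpha-1}{(s+a)^2}\Big]\le R(s).
\end{align*}
As $k$ is arbitrary, $r\le R(s_\Gamma)$. This proves part (a) and, together with Subsection
4.3, the equalities in part (b). The strict inequality in (b), and part (c), are proved in
the Appendix.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We start with (\ref{ident}). Primes denote derivatives in $s$, and $q=s^2+2as+1$, so that
$R'=(s^2+1)/(sq)$. Then
\begin{equation}\label{A1}
P'=2(q-1+\alpha)R'=2(s+a)^2R'=b^2g',\qquad
\frac{b'}b=\frac1{s+a}-R'=\frac{a(s^2-1)}{s(s+a)q}.
\end{equation}
In particular, $P$ and $b$ are strictly increasing. Since $\sigma^2g=s^2$ and
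$\sigma'/\sigma=2a/q$, we have $A=(s^2-1)/\sigma$ and
\[
A'=\frac{2(s+a)(s^2+1)}{\sigma q}=bg' .
\]
As $A$ and $P$ vanish at $s=1$, the first two identities follow. The third follows from
$b-\sigma=a\sigma/s$. The fourth is the definition of $P$, rewritten using
$\sigma A=s^2-1$ and $\ln\sigma=\ln s-R$.

We turn to (\ref{star}). Clearly, $\kappa_*=0$ for $\tau\le(1+a)^2$. For $\tau=\tau(s)$, set
\begin{equation}\label{A2}
\eta=\frac{(s+a)^2-\tau-P}2=\frac a2\Big(s-\frac1s\Big)-\ln s+(1-\alpha)R,\qquad
\chi=R-\frac\eta\tau-\frac12\ln\frac{(s+a)^2}\tau .
\end{equation}
Both vanish at $s=1$. Comparison with (\ref{B}) shows that $\Psi(\tau,\chi)=\eta/\tau$.
From (\ref{A1}) and the identity $(s+a)q/s=(s+a)^2+\tau$,
\[
\tau'=\frac{a(s^2-1)}{s^2}=[(s+a)^2+\tau]\frac{b'}b,\qquad
\eta'=(s+a)^2\frac{b'}b-\frac{\tau'}2 .
\]
Consequently,
\[
\chi'=-\frac{b'}b+\frac{\tau'/2-\eta'}\tau+\frac{\eta\tau'}{\tau^2}=\frac{\eta\tau'}{\tau^2},
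\]
that is, $\tau\,d\chi/d\tau=\Psi(\tau,\chi)$. Thus $\kappa_*=\chi$ and $\zeta_*=\eta/\tau$,
and (\ref{star}) is a restatement of (\ref{A2}).

For the strict inequality in Theorem 2(b), take $s=s_\Gamma$. Since $b>1$, (\ref{ident})
gives $g-1<\Gamma$, so $R(s)$ is below capacity. Since $b$ is not constant, the
Cauchy--Schwarz inequality gives $A<\sqrt{\Gamma(g-1)}$. Comparing (\ref{sp}) with the
fourth identity in (\ref{ident}), we find that $\Esp(R(s))<\alpha R(s)$. As $\Esp$ is
continuous and non--increasing, $\Esep<\alpha R(s)$.

It remains to prove Theorem 2(c). The upper bound follows from part (a), because
$R(s)\le\ln s\le\frac12\ln(1+P(s))$. For the lower bound, we use a coded version of a
Cantor--type constellation (cf.\ \cite{TK12}). By the Gilbert--Varshamov bound, for each
$j\ge1$ there is a code in $\{0,1\}^n$ with minimum distance at least $n2^{-j}$ and rate
at least $\ln2-h_2(2^{-j})$, where $h_2$ is the binary entropy function. Let
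\[
d_j=\sqrt{8(\alpha j+1)2^j},\qquad\ell_0=0,\qquad\ell_j=2\ell_{j-1}+d_j .
\]
Send $x=\sum_{j\le k}(\ell_{j-1}+d_j)z_j$, where digit $j$ selects a word $z_j$ of the
$j$--th code. Every coordinate lies in $[0,\ell_k]$, and $\ell_k\le c2^k$ with
$c=\sum_jd_j2^{-j}<\infty$. Two children of a cloud of level $j$ lie in cubes at distance
at least $d_j\sqrt{n2^{-j}}$. Decide between each such pair by the hyperplane midway
between the cubes. The union bound gives
\[
\epsilon_j\le2^n\exp\{-n2^{-j}d_j^2/8\}\le2^{-n\alpha j}\le L_j^{-\alpha}.
\]
By Lemma \ref{reduction}(a), $\underline E\ge\alpha k\ln2-\alpha\sum_{j\ge1}h_2(2^{-j})$
whenever $c^24^k\le\Gamma$. The series converges, so the largest such $k$ gives
$\underline E\ge\frac\alpha2\ln\Gamma-O(1)$.

Lastly, the choice $\sigma^2=\Gamma/(e^{2R}-1)$ in (\ref{sp}) gives
$\Esp(R)\le\Gamma/[2(e^{2R}-1)]$. The rate $R=\Esep/\alpha$ satisfies
$\alpha R\le\Esp(R)$, and hence $R\le\frac12(\ln\Gamma-\ln\ln\Gamma)+O(1)$.

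\begin{thebibliography}{99}
\bibitem{BN10} K.~Bhattad and K.~R.~Narayanan, ``A note on the rate of decay of
mean--squared error with SNR for the AWGN channel,'' {\it IEEE Trans.\ Inform.\ Theory},
vol.~56, 2010.
\bibitem{BNZ09} S.~Borade, B.~Nakibo\u{g}lu, and L.~Zheng, ``Unequal error protection: an
information--theoretic perspective,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~55, 2009.
\bibitem{Borell82} C.~Borell, ``Positivity improving operators and hypercontractivity,''
{\it Math.\ Z.}, vol.~180, 1982.
\bibitem{Burnashev84} M.~V.~Burnashev, ``A new lower bound for the $\alpha$--mean error of
parameter transmission over the white Gaussian channel,'' {\it IEEE Trans.\ Inform.\
Theory}, vol.~30, 1984.
\bibitem{Burnashev85} M.~V.~Burnashev, ``On minimum attainable mean--square error in
transmission of a parameter over a channel with white Gaussian noise,'' {\it Probl.\
Inform.\ Transm.}, vol.~21, 1985.
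\bibitem{Caffarelli00} L.~A.~Caffarelli, ``Monotonicity properties of optimal transportation
and the FKG and related inequalities,'' {\it Comm.\ Math.\ Phys.}, vol.~214, 2000.
\bibitem{CP23} S.~Chewi and A.-A.~Pooladian, ``An entropic generalization of Caffarelli's
contraction theorem via covariance inequalities,'' {\it C.\ R.\ Math.}, vol.~361, 2023.
\bibitem{Cohn70} D.~L.~Cohn, {\it Minimum Mean Square Error without Coding}, Ph.D.\ thesis,
MIT, 1970.
\bibitem{Forney68} G.~D.~Forney, Jr., ``Exponential error bounds for erasure, list, and
decision feedback schemes,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~14, 1968.
\bibitem{Gallager68} R.~G.~Gallager, {\it Information Theory and Reliable Communication},
Wiley, 1968.
\bibitem{KM11} Y.~Kaspi and N.~Merhav, ``Error exponents for broadcast channels with
degraded message sets,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~57, 2011.
\bibitem{LHV20} J.~Liu, R.~van Handel, and S.~Verd\'u, ``Second--order converses via reverse
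hypercontractivity,'' {\it Math.\ Stat.\ Learn.}, vol.~2, 2020.
\bibitem{McCann97} R.~J.~McCann, ``A convexity principle for interacting gases,''
{\it Adv.\ Math.}, vol.~128, 1997.
\bibitem{Merhav08} N.~Merhav, ``Error exponents of erasure/list decoding revisited via
moments of distance enumerators,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~54, 2008.
\bibitem{Merhav09} N.~Merhav, ``The generalized random energy model and its application to
the statistical physics of ensembles of hierarchical codes,'' {\it IEEE Trans.\ Inform.\
Theory}, vol.~55, 2009.
\bibitem{Merhav14} N.~Merhav, ``Exponential error bounds on parameter modulation--estimation
for discrete memoryless channels,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~60, 2014.
\bibitem{Prekopa73} A.~Pr\'ekopa, ``On logarithmic concave measures and functions,''
{\it Acta Sci.\ Math.\ (Szeged)}, vol.~34, 1973.
\bibitem{Rioul17} O.~Rioul, ``Yet another proof of the entropy power inequality,''
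{\it IEEE Trans.\ Inform.\ Theory}, vol.~63, 2017.
\bibitem{Shannon59} C.~E.~Shannon, ``Probability of error for optimal codes in a Gaussian
channel,'' {\it Bell Syst.\ Tech.\ J.}, vol.~38, 1959.
\bibitem{TK12} M.~Taherzadeh and A.~K.~Khandani, ``Single--sample robust joint
source--channel coding: achieving asymptotically optimum scaling of SDR versus SNR,''
{\it IEEE Trans.\ Inform.\ Theory}, vol.~58, 2012.
\bibitem{WM17} N.~Weinberger and N.~Merhav, ``Lower bounds on parameter
modulation--estimation under bandwidth constraints,'' {\it IEEE Trans.\ Inform.\ Theory},
vol.~63, 2017.
\bibitem{WJ65} J.~M.~Wozencraft and I.~M.~Jacobs, {\it Principles of Communication
Engineering}, Wiley, 1965.
\bibitem{WZ69} A.~D.~Wyner and J.~Ziv, ``On communication of analog data from a bounded
source space,'' {\it Bell Syst.\ Tech.\ J.}, vol.~48, 1969.
\bibitem{ZZ69} J.~Ziv and M.~Zakai, ``Some lower bounds on signal parameter estimation,''
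{\it IEEE Trans.\ Inform.\ Theory}, vol.~15, 1969.
\end{thebibliography}

\end{document}
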